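\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
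\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\rgamma}{\mathsf{R}\Gamma}

\begin{document}

\title[Tame deformations and the Mazur-Tate Conjecture]{On tame deformations of Kato's Euler system\\ and the Mazur-Tate Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Kurihara and Sano have shown that, under mild hypotheses, the Mazur-Tate Conjecture follows from the conjecture of Birch and Swinnerton-Dyer and a generalization of a conjecture of Perrin-Riou. We give a short proof of their theorem, in which Cramer's rule over a power series ring takes the place of the theory of Kolyvagin and Stark systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discussion of the main results}

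Fix an elliptic curve $E/\QQ$ of conductor $N$ and rank $r$, and a real abelian number field $F$ of conductor $m$ and Galois group $G$. The central values of the twists of $L(E,s)$ by the characters of $G$ assemble into a `modular element' of $\QQ[G]$. Mazur and Tate \cite{MT} conjectured that this element lies in the $r$-th power of the augmentation ideal, and that its leading term is an explicit multiple of the discriminant of a $G$-valued height pairing on $E(\QQ)$.

Burns, Kurihara and Sano related this prediction to their generalization \cite{BKS0} of Perrin-Riou's conjecture on Kato's zeta element. The purpose of this article is to give a simpler proof of their main result, \cite[Th.~1.1]{BKS}, which reads as follows. (The conjectures are recalled in \S\ref{sec MT} and \S\ref{sec GPR}.)

\begin{theorem}\label{intro thm}
Suppose that
\begin{itemize}
\item[(a)] $m$ is square-free and $(m,N)=1$;
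\item[(b)] no prime factor of $\#G$ divides $6mN\cdot{\rm Tam}(E)\cdot\prod_{\ell\mid mN\#G}\#E^{\rm ns}(\FF_\ell)$;
\item[(c)] $G_\QQ\to{\rm Aut}(E[p])$ is onto for each prime $p\mid\#G$;
\item[(d)] the Birch and Swinnerton-Dyer Conjecture holds for $E/\QQ$;
\item[(e)] either $r=0$, or the Generalized Perrin-Riou Conjecture holds for $E$ and the cyclotomic $\ZZ_p$-extension of $\QQ$ for each prime $p\mid\#G$.
\end{itemize}
Then the Mazur-Tate Conjecture holds for $E$ and $F/\QQ$.
\end{theorem}

The difficult step is a divisibility. Fix $p$, take $G$ to be a $p$-group, and let $\Lambda\simeq\ZZ_p[G][[t]]$ be the Iwasawa algebra over $\QQ$ of the cyclotomic $\ZZ_p$-extension of $F$. The Iwasawa cohomology of $E$ is computed by an $s\times(s+1)$ matrix $\psi$ over $\Lambda$, and Kato's zeta element is a vector $z$ with $\psi z=0$. One must show that $z$ is a $\Lambda$-multiple of the vector of maximal minors of $\psi$. In \cite{BKS} this is taken from Kataoka \cite{Kataoka2}, whose proof rests on the equivariant theory of Kolyvagin and Stark systems of Burns, Sakamoto and Sano \cite{BSS}. The later and more general results of Bullach and Burns \cite{BB}, which Bullach and Honnor \cite{BH} apply to other predictions of Mazur and Tate, also depend on Kolyvagin systems. So do those of Sakamoto and Kurihara \cite{SK}, unless a $\mu$-invariant is assumed to vanish.

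Our starting point is that the divisibility would be immediate from Cramer's rule if two of the minors formed a regular sequence. We arrange this after a deformation. Twisting by two tamely ramified characters deforms $\psi$ in two variables $X$ and $Y$, and the norm relations deform $z$ along with it. By Chebotarev's theorem, the characters can be chosen so that the linear term of the deformed matrix, modulo the maximal ideal of $\Lambda$, is
\[
\begin{pmatrix}0&0&X&Y\\0&X&Y&0\\X&Y&0&0\end{pmatrix}
\]
(shown here for $s=3$). The two outer minors then begin with $\pm X^s$ and $\pm Y^s$, so Cramer's rule applies, and it remains to set $X=Y=0$. After this, the leading terms in both conjectures are read off from a single square matrix.

We therefore need no Kolyvagin derivatives, no structure theory of Iwasawa modules, no non-vanishing theorem for twisted $L$-values and no determinant functors. Beyond standard Galois cohomology, the proof quotes two results, both also used in \cite{BKS}: the existence of Kato's Euler system (Theorem \ref{kato}) and the cohomological description of the height pairing (Theorem \ref{bmc}).

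The method has close precedents. Xu \cite{Xu} derives Euler system bounds from norm relations and maximal minors, using an auxiliary prime whose Bockstein map is made generic by a calculation with cochains and commutators. He attributes the technique to Fan and Wan \cite{FW} and to \cite{OpenAI}, and Proposition \ref{characters} below is a calculation of the same kind. Xu works over the localization of the non-equivariant Iwasawa algebra at the height-one prime above $p$, and treats the other height-one primes by Rubin's Euler system theorem. What we add is the use of two tame variables and of the above symmetric pattern, which yields the whole equivariant divisibility at once. Earlier, Gras \cite{Gras} proposed replacing Kolyvagin's derivatives by norm relations at inert primes in the case of cyclotomic units. Our passage to the limit is an elementary form of Taylor-Wiles patching \cite{TW}; see also the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN}. The local point in \S\ref{sec local} comes from work of Kurihara \cite{Kurihara}, Otsuki \cite{Otsuki} and Ota \cite{Ota}, and \S\ref{sec leading} condenses the descent calculations of \cite{BKS}.

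\subsection{General notation}

Given an odd prime $p$, we write $T$ for the $p$-adic Tate module of $E$ and set $W:=E[p]$. For a finite set of primes $U$, we write $G_U$ for the Galois group of the maximal extension $\QQ_U$ of $\QQ$ unramified outside $U\cup\{\infty\}$. Its continuous cohomology is denoted by $\rgamma(\ZZ_U,-)$, and that of the subgroup fixing a number field $K$ by $\rgamma(\cO_{K,U},-)$. We set $K_\ell:=K\otimes\QQ_\ell$ and $\zeta_m:=e^{2\pi i/m}$.

We fix a N\'eron differential $\omega$, with real period $\Omega^+=\int_{E(\RR)}|\omega|$, formal logarithm $\log_\omega$ and dual exponential $\exp^\ast_\omega$. The kernel of reduction is denoted by $E_1$, the non-singular locus of the reduction by $E^{\rm ns}$ and the product of the Tamagawa numbers by ${\rm Tam}(E)$. For a good prime $q$, we write $\Fr_q$ for an arithmetic Frobenius and set
\[
\Eul_q(x):=1-a_q(E)q^{-1}x+q^{-1}x^2,\qquad\text{so that}\qquad\Eul_q(1)=\#E(\FF_q)/q.
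\]

Connecting homomorphisms are those given by the snake lemma. The mapping fibre of a morphism of complexes $f$ has differential $(x,y)\mapsto(dx,-f(x)-dy)$. The adjugate of a square matrix $M$ is denoted by $\adj(M)$, and the maximal ideal of a local ring $A$ by $\fm_A$.

\section{Review of the Mazur-Tate Conjecture}\label{sec MT}

We follow the formulations and sign conventions of \cite{BKS} and, as there, assume throughout that $\sha(E/\QQ)$ is finite.

\subsection{The Birch and Swinnerton-Dyer constants}

For a finite set of primes $U$, let $L_U$ denote an $L$-function with its Euler factors at $U$ removed, and set
\[
\cL_U^{\rm an}:=\frac{L_U^{(r)}(E,1)}{r!\,\Omega^+\,{\rm Reg}^{\rm NT}},\qquad
\cL_U^{\rm alg}:=\frac{\#\sha(E/\QQ)\,{\rm Tam}(E)}{(\#E(\QQ)_{\rm tors})^2}\prod_{\ell\in U}\frac{\#E^{\rm ns}(\FF_\ell)}{\ell},
\]
where ${\rm Reg}^{\rm NT}$ is the N\'eron-Tate regulator. The Birch and Swinnerton-Dyer Conjecture says that $L(E,s)$ has order $r$ at $s=1$ and that $\cL_U^{\rm an}=\cL_U^{\rm alg}$ for one, and hence every, $U$.

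\subsection{Modular elements}

Let $m$ be square-free and prime to $N$, with $\nu(m)$ prime factors, and let $F$ be a real subfield of $\QQ(\zeta_m)$. We no longer insist that $m$ is the exact conductor of $F$. Let $S$ be the set of primes dividing $mN$. The modular element $\theta\in\QQ[G]$ is determined by the equalities
\begin{equation}\label{theta}
\chi(\theta)=\tau_m(\chi)\frac{L_S(E,\chi^{-1},1)}{\Omega^+},\qquad\tau_m(\chi):=\sum_{\sigma\in\Gal(\QQ(\zeta_m)/\QQ)}\chi(\sigma)\zeta_m^\sigma,
\end{equation}
for all characters $\chi$ of $G$. Fix a prime $p$ and set $\Sigma:=S\cup\{p\}$.

\begin{hypothesis}\label{hyp}
The prime $p$ does not divide $6mN\cdot{\rm Tam}(E)\cdot\prod_{\ell\in\Sigma}\#E^{\rm ns}(\FF_\ell)$, and $G_\QQ\to{\rm Aut}(W)$ is onto.
\end{hypothesis}

Under this hypothesis $\cE:=E(\QQ)\otimes\ZZ_p$ is free of rank $r$, and $\cL_S^{\rm alg}$ and $\theta$ are $p$-integral. (For $\theta$ this is a standard property of modular symbols, which the conjecture presupposes.) Let $I$ be the augmentation ideal of $\ZZ_p[G]$. The pairing of \cite[Chap.~II]{MT} is defined on subgroups of $E(\QQ)$ of index prime to $p$, and so induces
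\[
\langle-,-\rangle_F:\cE\times\cE\to G\otimes\ZZ_p\simeq I/I^2.
\]
Let $R_F\in I^r/I^{r+1}$ be its determinant on a basis of $E(\QQ)$ modulo torsion.

\begin{conjecture}[Mazur-Tate Conjecture at $p$]\label{MTconj}
The element $\theta$ lies in $I^r$, and its class in $I^r/I^{r+1}$ is $(-1)^{\nu(m)}\cL_S^{\rm alg}R_F$.
\end{conjecture}

This is \cite[Conj.~2.3]{BKS}. The full conjecture is the same assertion with $\ZZ_p$ replaced by a subring $\ZZ'$ of $\QQ$ over which its terms are defined.

\begin{remark}\label{p-group}
Let $G_p$ be the maximal $p$-quotient of $G$. Then $\ZZ_p[G]$ is the product of $\ZZ_p[G_p]$ and a ring contained in every power of $I$. Both $\theta$ and $R_F$ are compatible with the projection to $\ZZ_p[G_p]$, with $m$ kept fixed. It is therefore enough to prove Conjecture \ref{MTconj} when $G$ is a $p$-group.
\end{remark}

\begin{remark}
The comparison with the notation of \cite{MT} in \cite[Rem.~2.7]{BKS} uses the element obtained from $\theta$ by multiplying by $\prod_{\ell\mid m}(1+(\ell-1)e_\ell)$ and dividing by the equivariant Euler factors at the primes $\ell\mid N$. Here $e_\ell$ is the idempotent of the inertia group at $\ell$. For a $p$-group $G$ these factors are units of $\ZZ_p[G]$, with augmentations $m$ and $\#E^{\rm ns}(\FF_\ell)/\ell$. The change of normalization thus multiplies both sides of Conjecture \ref{MTconj} by the same unit.
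\end{remark}

\emph{From now on, except in the proof of Theorem \ref{intro thm}, we assume that Hypothesis \ref{hyp} holds, that $r>0$ and that $G$ is a $p$-group.}

\subsection{The height pairing}\label{sec height}

For $\ell\in\Sigma$, the group $E_1(\QQ_\ell)$ has no $p$-torsion and has index prime to $p$ in $E(\QQ_\ell)$. Hence $E(\QQ_\ell)[p]=0$. Since $G$ is a $p$-group, $E(F_\ell)$ and $E(\cO_F/p)$ have no $p$-torsion either.

Let $K$ be $\QQ$ or $F$. It follows that $\rgamma(K_\ell,T)$ is acyclic for $\ell\in S$, that $\rgamma(K_p,T)$ is concentrated in degree one, and that $H^1_f(K_p,T)=E_1(K_p)$. The local Tate pairing
\begin{equation}\label{local pairing}
(x,y)_K=\Tr_{K_p/\QQ_p}\bigl(\log_\omega(x)\exp_\omega^\ast(y)\bigr)
\end{equation}
identifies $H^1_{/f}(K_p,T):=H^1(K_p,T)/E_1(K_p)$ with $\Hom_{\ZZ_p}(E_1(K_p),\ZZ_p)$. The Bloch-Kato Selmer complex $\rgamma_f(K,T)$ is the mapping fibre of the localization morphism
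\begin{equation}\label{loc}
\rgamma(\cO_{K,\Sigma},T)\to H^1_{/f}(K_p,T)[-1].
\end{equation}
One has $H^1_f(\QQ,T)=\cE$, and there is an exact sequence
\[
0\to\cE\to H^1(\ZZ_\Sigma,T)\to H^1_{/f}(\QQ_p,T)\xrightarrow{\partial}H^2_f(\QQ,T)\to H^2(\ZZ_\Sigma,T)\to0.
\]
Global duality provides a surjection with finite kernel
\begin{equation}\label{duality}
\pi:H^2_f(\QQ,T)\to\Hom_{\ZZ_p}(\cE,\ZZ_p),\qquad\text{with}\quad\pi(\partial y)(x)=(x,y)_\QQ.
\end{equation}
As $r>0$, the map $\log_\omega$ is non-zero on $\cE$. So $\partial$ is injective and $H^1(\ZZ_\Sigma,T)=\cE$.

Take the derived tensor product of $\rgamma_f(F,T)$ with the exact sequence
\[
0\to I/I^2\to\ZZ_p[G]/I^2\to\ZZ_p\to0,
\]
and let $\beta_f:\cE\to H^2_f(\QQ,T)\otimes I/I^2$ be the negative of the resulting connecting homomorphism. We quote the following comparison in the form, and with the sign, in which it is applied in \cite[\S5.3]{BKS}.

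\begin{theorem}[{Burns and Macias Castillo \cite[Th.~10.3]{BMC}}]\label{bmc}
For $x,y\in\cE$ one has $\langle x,y\rangle_F=\pi(\beta_f(y))(x)$.
\end{theorem}

\section{Review of the Generalized Perrin-Riou Conjecture}\label{sec GPR}

Let $\QQ_\infty=\bigcup_n\QQ_n$ be the cyclotomic $\ZZ_p$-extension of $\QQ$. Set $\Gamma:=\Gal(\QQ_\infty/\QQ)$ and $\Gamma_n:=\Gal(\QQ_n/\QQ)$, and let $I_\infty\subset\ZZ_p[[\Gamma]]$ and $I_n\subset\ZZ_p[\Gamma_n]$ be the augmentation ideals.

\subsection{The Bockstein regulator}

Starting from a basis of $E(\QQ)$ modulo torsion and applying an element of ${\rm SL}_r(\ZZ_p)$, we obtain a basis $x_1,\dots,x_r$ of $\cE$ with
\[
\log_\omega(x_k)=0\qquad(2\le k\le r).
\]
We fix such a basis, and note that $R_F=\det(\langle x_k,x_j\rangle_F)_{k,j}$. By (\ref{duality}), for $k\ge2$ the linear form $y\mapsto\pi(y)(x_k)$ kills the image of $\partial$. It therefore induces a linear form on $H^2(\ZZ_\Sigma,T)$, which we write as $y\mapsto y(x_k)$.

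Let $\beta:\cE\to H^2(\ZZ_\Sigma,T)\otimes I_\infty/I_\infty^2$ be defined in the same way as $\beta_f$, but using the Iwasawa cohomology complex $\rgamma(\ZZ_\Sigma,T\otimes\ZZ_p[[\Gamma]])$. In our basis, the Bockstein regulator of \cite[\S3.1]{BKS} is
\begin{equation}\label{boc}
R^{\rm Boc}=\log_\omega(x_1)\sum_{i=1}^r(-1)^{i+1}x_i\otimes\det\bigl(\beta(x_j)(x_k)\bigr)_{k\ne1,\,j\ne i}.
\end{equation}
It lies in the free $\ZZ_p$-module $\cE\otimes I_\infty^{r-1}/I_\infty^r$.

\subsection{Kato's zeta elements}

The following is due to Kato \cite[\S8, Th.~6.6 and 9.7]{Kato}. For this normalization and its integrality, which uses the irreducibility of $W$, see \cite[Th.~6.1]{Kataoka1} and \cite[\S6]{BSS3}.

\begin{theorem}[Kato]\label{kato}
There are classes $z_{K,U}\in H^1(\cO_{K,U},T)$, indexed by finite sets of primes $U\supseteq\Sigma$ and finite abelian $p$-extensions $K/\QQ$ unramified outside $U$, with the following properties.
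\begin{itemize}
\item[(i)] If $K\subseteq K'$ and $U\subseteq U'$, then
\[
{\rm Cor}_{K'/K}(z_{K',U'})=\prod_{q\in U'\setminus U}\Eul_q(\Fr_q^{-1})\cdot z_{K,U}.
\]
\item[(ii)] For each character $\chi$ of $\Gal(K/\QQ)$,
\[
\sum_{\sigma\in\Gal(K/\QQ)}\chi(\sigma)\exp_\omega^\ast(\sigma z_{K,U})=L_U(E,\chi,1)/\Omega^+.
\]
\end{itemize}
\end{theorem}

We abbreviate $z_{K,\Sigma}$ to $z_K$.

\subsection{Statement of the conjecture}

The conjecture concerns the element $\kappa$ of $\cE\otimes I_\infty^{r-1}/I_\infty^r$, introduced in \cite{BKS0}, that is characterized as follows. For every $n$, restriction from $\QQ$ to $\QQ_n$ sends $\kappa$ to
\begin{equation}\label{kappa}
\sum_{\sigma\in\Gamma_n}\sigma z_{\QQ_n}\otimes\sigma^{-1}\ \in\ H^1(\cO_{\QQ_n,\Sigma},T)\otimes_{\ZZ_p}\ZZ_p[\Gamma_n]/I_n^r.
\end{equation}

\begin{conjecture}[Generalized Perrin-Riou Conjecture]\label{GPR}
The regulator $R^{\rm Boc}$ is non-zero and, after extension of scalars to $\CC_p$, one has $\kappa=\cL_\Sigma^{\rm an}R^{\rm Boc}$.
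\end{conjecture}

Here a fixed embedding $\RR\hookrightarrow\CC_p$ is understood. By the `algebraic form' of Conjecture \ref{GPR} we mean the statement with $\cL_\Sigma^{\rm alg}$ in place of $\cL_\Sigma^{\rm an}$.

\section{The main result}

\subsection{Statement of the main result and the deduction of Theorem \ref{intro thm}}

We shall prove, without assuming any of the above conjectural formulas, that the two leading terms are governed by the same constant.

\begin{theorem}\label{main}
The element $\theta$ lies in $I^r$, and there exists $u\in\ZZ_p$ such that
\[
\theta=(-1)^{\nu(m)}u\,R_F\ \text{ in }I^r/I^{r+1}\qquad\text{and}\qquad\kappa=u\,\frac{\#E(\FF_p)}{p}\,R^{\rm Boc}.
\]
\end{theorem}

With Remark \ref{p-group}, the following consequence recovers \cite[Th.~4.1]{BKS}.

\begin{corollary}\label{cor}
The algebraic form of Conjecture \ref{GPR} implies Conjecture \ref{MTconj}.
\end{corollary}

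\begin{proof}
One has $\cL_\Sigma^{\rm alg}=\cL_S^{\rm alg}\cdot\#E(\FF_p)/p$. Since $R^{\rm Boc}\ne0$, comparing the two formulas for $\kappa$ gives $u=\cL_S^{\rm alg}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm}]
By (\ref{theta}), the augmentation of $\theta$ is $(-1)^{\nu(m)}L_S(E,1)/\Omega^+$. If $r=0$, the claim is therefore the formula in (d).

If $r>0$, then (d) shows that $\theta$ lies in the augmentation ideal $I'$ of $\ZZ'[G]$. The group $I'/(I')^{r+1}$ is finite and is killed by a power of $\#G$. So it suffices to prove Conjecture \ref{MTconj} for each $p\mid\#G$. For such $p$, Hypothesis \ref{hyp} follows from (a), (b) and (c), and the algebraic form of Conjecture \ref{GPR} follows from (d) and (e). Now apply Remark \ref{p-group} and Corollary \ref{cor}.
\end{proof}

\subsection{Zeta elements and maximal minors}\label{sec minors}

Set $H:=H^1(\ZZ_\Sigma,W)$. Let $H_0\subseteq H$ be the space of classes that are locally trivial at every prime in $\Sigma$, and set $s:=\dim H_0$.

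We call a prime $q\notin\Sigma$ \emph{auxiliary} if $\Fr_q$ acts on $W$ as $-1$. In that case $\#E(\FF_q)\equiv4\pmod p$. In the rest of the article, $U$ denotes the union of $\Sigma$ with a finite set of auxiliary primes. Cup products of $W$-valued cochains are formed using the Weil pairing, which we write as $(w,w')\mapsto w\wedge w'\in\mu_p$. We write $\mu_p$ additively and identify its underlying group with $\FF_p$.

\begin{lemma}\label{residual}
The groups $H^i(\ZZ_U,W)$ vanish for $i\ne1,2$, inflation from $\Sigma$ to $U$ is bijective in every degree, and $\dim H=s+1$. There is a perfect pairing $H^2(\ZZ_U,W)\times H_0\to\FF_p$, compatible with inflation, that is given on cocycles by
\begin{equation}\label{PT}
[x,b]=\sum_{\ell\in U}\inv_\ell(x\cup w_\ell-\eta).
\end{equation}
Here $\eta$ is any $2$-cochain on $G_U$ with $d\eta=x\cup b$, and $w_\ell\in W$ satisfies $dw_\ell=b$ on $G_{\QQ_\ell}$.
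\end{lemma}

\begin{proof}
For all $\ell\in U$ one has $H^0(\QQ_\ell,W)=0$. Local duality and the local Euler characteristic formula give $H^2(\QQ_\ell,W)=0$, and also $H^1(\QQ_\ell,W)=0$ if $\ell\ne p$. Thus $H^1(\ZZ_U,W)=H$, the classes in $H_0$ are locally trivial at all of $U$, and so is every class in $H^2(\ZZ_U,W)$.

The pairing is then that of Poitou-Tate duality, in its usual explicit form (see \cite[Chap.~I, \S4]{Milne}). It is compatible with inflation, because the term at $q$ vanishes if $x$ and $\eta$ are inflated from $G_\Sigma$ and $q\notin\Sigma$. Hence inflation is also bijective in degree two. The remaining groups vanish since $W^{G_\QQ}=0$ and $p$ is odd, and the global Euler characteristic formula gives $\dim H-s=1$.
\end{proof}

Let $A$ be a complete noetherian local ring with residue field $\FF_p$, and let $\rho:G_U\to1+\fm_A$ be a continuous character. Write $T_A$ for $T\otimes_{\ZZ_p}A$ with the action twisted by $\rho^{-1}$. The complex $\rgamma(\ZZ_U,T_A)$ is perfect, and its formation commutes with derived base change \cite[Prop.~1.6.5]{FK}. By Lemma \ref{residual}, it is therefore represented by a complex $A^{s+1}\to A^s$, in degrees one and two, whose differential vanishes modulo $\fm_A$. We call this a \emph{minimal model}. By Nakayama's lemma, a quasi-isomorphism between minimal models is an isomorphism. For the same reason, if $\rho$ factors through $G_\Sigma$, then inflation from $\Sigma$ to $U$ is a quasi-isomorphism.

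We apply this to
\[
\Lambda:=\ZZ_p[[\Gal(F\QQ_\infty/\QQ)]]\simeq\ZZ_p[G][[t]]
\]
and its tautological character $\rho$. Fix a minimal model
\[
\rgamma(\ZZ_\Sigma,T_\Lambda)=\bigl[\,P\xrightarrow{\ -\psi\ }Q\,\bigr],\qquad P=\Lambda^{s+1},\quad Q=\Lambda^s.
\]
By Shapiro's lemma, the classes $z_K$ with $K\subset F\QQ_\infty$ form a vector $z\in P$ with $\psi z=0$.

For an $s\times(s+1)$ matrix $\Psi$ over a commutative ring, with columns numbered from $0$ to $s$, let $\Delta(\Psi)$ be the column vector whose $j$-th entry is $(-1)^j$ times the minor that omits column $j$. With $\be:=(1,0,\dots,0)^{\rm t}$, one has for any row vector $\phi$
\begin{equation}\label{cofactor}
\Delta(\Psi)=\adj\begin{pmatrix}\phi\\\Psi\end{pmatrix}\be\qquad\text{and}\qquad\phi\,\Delta(\Psi)=\det\begin{pmatrix}\phi\\\Psi\end{pmatrix}.
\end{equation}

\begin{theorem}\label{minors}
There exists $\lambda\in\Lambda$ with $z=\lambda\,\Delta(\psi)$.
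\end{theorem}

This statement does not depend on the bases of $P$ and $Q$, since changing them multiplies the element $\Delta(\psi)$ of $P$ by a unit. We prove it in \S\ref{sec proof minors}, and deduce Theorem \ref{main} in \S\ref{sec proof main}.

\section{The proof of Theorem \ref{minors}}\label{sec proof minors}

\subsection{The choice of characters}

For a character $\chi$ with values in $\ZZ/p^n$, we write $\bar\chi$ for its reduction modulo $p$.

\begin{proposition}\label{characters}
Let $\Phi$ be a symmetric bilinear form on $H$ and let $n\ge1$. Then there is a character $\chi:G_\QQ\to\ZZ/p^n$, ramified only at auxiliary primes, such that
\[
[\bar\chi\cup a,b]=\Phi(a,b)\qquad\text{for all }a\in H,\ b\in H_0.
\]
\end{proposition}

\begin{proof}
The left hand side is additive in $\chi$, and $p$ is odd. So we may assume that $\Phi(a,b)=2f(a)f(b)$ for a linear form $f$ on $H$.

Let $\cD$ be the commutator subgroup of $\Gal(\QQ_\Sigma/\QQ(\mu_p))$. Since ${\rm SL}_2(\FF_p)$ is perfect, some $\tau\in\cD$ acts on $W$ as $-1$. Each class in $H$ contains a unique cocycle that vanishes at $\tau$, and we identify the class with this cocycle.

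For $a\in H$ and $b\in H_0$, the class of $a\cup b$ in $H^2(\ZZ_\Sigma,\mu_p)={\rm Br}(\ZZ_\Sigma)[p]$ is locally trivial, and hence zero. For each of the finitely many such pairs, choose a cochain $\epsilon=\epsilon_{a,b}:G_\Sigma\to\mu_p$ with $d\epsilon=a\cup b$.

\smallskip
\emph{Step 1. Suppose that $\sigma\in\cD$ acts on $W$ as $-1$ and that $a(\sigma)=0$ for all $a\in H$. Then there is a character $\chi_\sigma:G_\QQ\to\ZZ/p^n$, ramified at a single auxiliary prime, with $[\bar\chi_\sigma\cup a,b]=\epsilon_{a,b}(\sigma)$ for all $a\in H$ and $b\in H_0$.}

Take a finite Galois extension $K/\QQ$ inside $\QQ_\Sigma$ that contains $\QQ(W)$ and the field
\[
K_0:=\QQ(\mu_{p^n},\ \ell^{1/p}:\ell\in\Sigma),
\]
and such that all the functions $a$ and $\epsilon_{a,b}$ factor through $\Gal(K/\QQ)$. By Chebotarev's theorem there are a prime $q\notin\Sigma$ and a choice of $\Fr_q$ that agrees with $\sigma$ on $K$. In particular, $q$ is auxiliary.

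As $K_0$ is abelian over $\QQ(\mu_p)$, it is fixed by $\sigma$. So $q\equiv1\pmod{p^n}$ and each $\ell\in\Sigma$ is a $p$-th power modulo $q$. Let $\chi_\sigma$ be a character of conductor $q$ onto $\ZZ/p^n$. Then $\bar\chi_\sigma$ vanishes on $G_{\QQ_\ell}$ for all $\ell\in\Sigma$.

In (\ref{PT}) we may take $\eta=-\bar\chi_\sigma\cup\epsilon$. Only the term at $q$ survives, and so
\[
[\bar\chi_\sigma\cup a,b]=\inv_q(\bar\chi_\sigma\cup\xi),\qquad\xi:=a\cup w_q+\epsilon.
\]
The cocycle $\xi$ is an unramified homomorphism $G_{\QQ_q}\to\mu_p$, and $\xi(\Fr_q)=\epsilon(\sigma)$ because $a(\sigma)=0$. Since $\bar\chi_\sigma$ is ramified at $q$, the linear form $\inv_q(\bar\chi_\sigma\cup-)$ is non-zero on the line of unramified homomorphisms. After multiplying $\chi_\sigma$ by a unit, we may assume that this form is evaluation at $\Fr_q$. This completes Step 1.

\smallskip
\emph{Step 2. Set $\cN:=\Gal(\QQ_\Sigma/\QQ(W))$. The evaluation homomorphism $\cN\to\Hom(H,W)$ is surjective.}

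Its image is a Galois submodule, and $W$ is absolutely irreducible. If the image were proper, some non-zero $a\in H$ would therefore vanish on $\cN$, and so would factor through $G_\Sigma/\cN$. But $\tau$ is central in this quotient, so that $a(g)=a(g\tau)=a(\tau g)=-a(g)$ for all $g$. This forces $a=0$, a contradiction.

\smallskip
\emph{Step 3. Construction of $\chi$.}

Choose $w,w'\in W$ with $w\wedge w'=1$. By Step 2 there are $g,h\in\cN$ with $a(g)=f(a)w$ and $a(h)=f(a)w'$ for all $a\in H$. Their commutator $\gamma:=hgh^{-1}g^{-1}$ lies in $\cD\cap\cN$, and $a(\gamma)=0$ for all $a\in H$. The equation $d\epsilon=a\cup b$ gives
\[
\epsilon(xy)=\epsilon(x)+\epsilon(y)-a(x)\wedge b(y)\qquad(x\in\cN,\ y\in G_\Sigma).
\]
In particular $\epsilon(\gamma y)=\epsilon(\gamma)+\epsilon(y)$ for all $y$. Taking $y=\tau$ and $y=gh$, we find that
\begin{align*}
\epsilon(\gamma\tau)-\epsilon(\tau)=\epsilon(\gamma)&=\epsilon(hg)-\epsilon(gh)\\
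&=a(g)\wedge b(h)-a(h)\wedge b(g)=2f(a)f(b).
\end{align*}
Step 1 applies to both $\tau$ and $\gamma\tau$, and so $\chi:=\chi_{\gamma\tau}-\chi_\tau$ has the required property.
\end{proof}

\subsection{Deformation and Cramer's rule}

If $s=0$, then $P=\Lambda$ and $\Delta(\psi)=1$, so there is nothing to prove. Assume that $s\ge1$. Choose a basis $b_0,\dots,b_s$ of $H$ such that $b_1,\dots,b_s$ is a basis of $H_0$, and give $H^2(\ZZ_\Sigma,W)$ the basis dual to $b_1,\dots,b_s$. We may assume that the bases of $P$ and $Q$ lift these. Set $\cR:=\Lambda[[X,Y]]$.

\begin{lemma}\label{deform}
There are an $s\times(s+1)$ matrix $\Psi$ and a column vector $Z$ over $\cR$ such that $\Psi Z=0$ and
\begin{itemize}
\item[(i)] setting $X=Y=0$ sends $\Psi$ to $\psi$ and $Z$ to $z$;
\item[(ii)] modulo $\fm_\Lambda\cR+(X,Y)^2$ one has, with $\delta$ the Kronecker symbol,
\[
\Psi_{ij}\equiv\delta_{i+j,s}X+\delta_{i+j,s+1}Y\qquad(1\le i\le s,\ 0\le j\le s).
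\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $n\ge1$. Both $\delta_{i+j,s}$ and $\delta_{i+j,s+1}$ are symmetric in $i$ and $j$. So Proposition \ref{characters} provides characters $\chi_1,\chi_2:G_\QQ\to\ZZ/p^n$ with
\begin{equation}\label{hankel}
[\bar\chi_1\cup b_j,b_i]=\delta_{i+j,s},\qquad[\bar\chi_2\cup b_j,b_i]=\delta_{i+j,s+1}
\end{equation}
for $1\le i\le s$ and $0\le j\le s$. Let $U$ consist of $\Sigma$ and the auxiliary primes at which they ramify. Set
\[
\fa_n:=\bigl((1+X)^{p^n}-1,\ (1+Y)^{p^n}-1\bigr)\subset\cR,\qquad A:=\cR/\fa_n,
\]
and equip $A$ with the character $\rho\cdot(1+X)^{\chi_1}(1+Y)^{\chi_2}$.

Let $-\Psi_n$ be the differential of a minimal model of $\rgamma(\ZZ_U,T_A)$. Setting $X=Y=0$ gives a minimal model of $\rgamma(\ZZ_U,T_\Lambda)\simeq\rgamma(\ZZ_\Sigma,T_\Lambda)$. After a change of bases defined over $\Lambda$, we may assume that this is our fixed model.

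Over $\FF_p[X,Y]/(X,Y)^2$ the Galois action on $W$ is twisted by $1-\bar\chi_1X-\bar\chi_2Y$. The coboundary of the constant lift of a cocycle $a$ is therefore
\[
-(\bar\chi_1\cup a)X-(\bar\chi_2\cup a)Y.
\]
In the minimal model the same connecting homomorphism is given by the reduction of $-\Psi_n$. Thus (\ref{hankel}) shows that $\Psi_n$ satisfies (ii).

Next, let $L$ be the compositum of $F\QQ_\infty$ and the fields cut out by $\chi_1$ and $\chi_2$. Push the norm-compatible family $(z_{K,U})_{K\subset L}$ forward along $\ZZ_p[[\Gal(L/\QQ)]]\to A$. This gives an element of $H^1(\ZZ_U,T_A)=\ker\Psi_n$. By Theorem \ref{kato}(i), its value at $X=Y=0$ is $\prod_{q\in U\setminus\Sigma}\Eul_q(\Fr_q^{-1})\cdot z$. Each Euler factor here is a unit of $\Lambda$, since its image in $\FF_p$ is $\#E(\FF_q)/q\ne0$. Dividing by these units, we obtain $Z_n\in\ker\Psi_n$ with value $z$ at $X=Y=0$.

Finally, lift $\Psi_n$ and $Z_n$ arbitrarily to $\cR$. The lifts satisfy the closed conditions (i) and (ii), and the entries of $\Psi_nZ_n$ lie in $\fa_n\subseteq\fm_\cR^n$. Since $\cR$ is compact, a subsequence of $(\Psi_n,Z_n)$ converges, and its limit has all the stated properties.
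\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}]
Take $\Psi$ and $Z=(Z_0,\dots,Z_s)^{\rm t}$ as in Lemma \ref{deform}, and write $\Delta(\Psi)=(\Delta_0,\dots,\Delta_s)^{\rm t}$. By (ii), the images of $\Delta_0$ and $\Delta_s$ in $\FF_p[[X,Y]]$ have initial forms $\pm Y^s$ and $\pm X^s$, and so generate an ideal of finite index. Hence $\Delta_0,\Delta_s,p,t$ is a system of parameters of $\cR$. The ring $\cR$ is finite and free over $\ZZ_p[[t,X,Y]]$, and thus Cohen-Macaulay. It follows that $\Delta_0,\Delta_s$ is a regular sequence.

Let $\phi=(1,0,\dots,0)$, so that $\binom{\phi}{\Psi}Z=Z_0\be$. Multiplying by the adjugate and using (\ref{cofactor}) gives
\[
\Delta_0\,Z=Z_0\,\Delta(\Psi).
\]
The last coordinate reads $\Delta_0Z_s=Z_0\Delta_s$, whence $Z_0=\tilde\lambda\Delta_0$ for some $\tilde\lambda\in\cR$. Cancelling $\Delta_0$, we obtain $Z=\tilde\lambda\,\Delta(\Psi)$. Now set $X=Y=0$.
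\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec proof main}

\subsection{The modular element}\label{sec local}

\begin{lemma}\label{local}
The $\ZZ_p[G]$-module $E_1(F_p)$ has a basis $c$, with norm $c_0\in E_1(\QQ_p)$, such that
\[
\theta=\sum_{\sigma\in G}(c,\sigma z_F)_F\,\sigma^{-1}\qquad\text{and}\qquad\log_\omega(c_0)=(-1)^{\nu(m)}\frac{p}{\#E(\FF_p)}.
\]
\end{lemma}

\begin{proof}
Since $p$ is odd and unramified in $F$, the logarithm identifies $E_1(F_p)$ with $p\cO_F\otimes\ZZ_p$. Since $m$ is square-free, $\zeta:=\Tr_{\QQ(\zeta_m)/F}(\zeta_m)$ is a $\ZZ[G]$-basis of $\cO_F$, and its trace to $\QQ$ is $(-1)^{\nu(m)}$. The element $p\,\Eul_p(\Fr_p)$ has augmentation $\#E(\FF_p)$, and so is a unit of the local ring $\ZZ_p[G]$. Therefore
\[
\log_\omega(c):=\Eul_p(\Fr_p)^{-1}\zeta
\]
defines a basis $c$, and $\log_\omega(c_0)$ is as stated. By (\ref{local pairing}) and Theorem \ref{kato}(ii), a character $\chi$ of $G$ sends $\sum_\sigma(c,\sigma z_F)_F\,\sigma^{-1}$ to
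\[
\Bigl(\sum_\sigma\chi(\sigma)\log_\omega(\sigma c)\Bigr)\Bigl(\sum_\sigma\chi^{-1}(\sigma)\exp_\omega^\ast(\sigma z_F)\Bigr)=\frac{\tau_m(\chi)}{\Eul_p(\chi^{-1}(\Fr_p))}\cdot\frac{L_\Sigma(E,\chi^{-1},1)}{\Omega^+}.
\]
This equals $\chi(\theta)$ by (\ref{theta}).
\end{proof}

We identify $H^1_{/f}(F_p,T)$ with $\ZZ_p[G]$ by $y\mapsto\sum_\sigma(c,\sigma y)_F\,\sigma^{-1}$. On $G$-coinvariants this identifies $H^1_{/f}(\QQ_p,T)$ with $\ZZ_p$ by $y\mapsto(c_0,y)_\QQ$. The morphism (\ref{loc}) for $K=F$ is then represented by a linear form $P\otimes_\Lambda\ZZ_p[G]\to\ZZ_p[G]$. Lift this arbitrarily to $\phi:P\to\Lambda$, and set
\[
M:=\begin{pmatrix}\phi\\\psi\end{pmatrix}:P\to P':=\Lambda\be\oplus Q.
\]
After base change to $\ZZ_p[G]$, respectively $\ZZ_p$, the complex $[P\xrightarrow{-M}P']$ represents $\rgamma_f(F,T)$, respectively $\rgamma_f(\QQ,T)$, and $\partial$ is induced by the inclusion of the first summand of $P'$. Lemma \ref{local} says that $\phi(z)$ projects to $\theta\in\ZZ_p[G]$. By Theorem \ref{minors} and (\ref{cofactor}),
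\begin{equation}\label{two formulas}
\phi(z)=\lambda\det(M)\qquad\text{and}\qquad z=\lambda\adj(M)\be.
\end{equation}

\subsection{The leading terms}\label{sec leading}

Let $J$ be the augmentation ideal of $\Lambda$. We denote reduction modulo $J$ by a subscript $0$, and identify $P$ and $P'$ with $P_0\otimes\Lambda$ and $P_0'\otimes\Lambda$ by means of their bases.

We now choose new bases of $P_0$ and $P_0'$. The kernel of $M_0$ is $\cE$, so $x_1,\dots,x_r$ extends to a basis of $P_0$. The cokernel of $M_0$ is $H^2_f(\QQ,T)$, and $\pi$ is surjective. So $P_0'$ has a basis in which the first $r$ coordinates of each $y$ are $\pi(y)(x_1),\dots,\pi(y)(x_r)$. This change of bases multiplies $\det(M)$ and the map $\adj(M):P'\to P$ by the same unit of $\ZZ_p$. After rescaling $\lambda$, the formulas (\ref{two formulas}) therefore remain true.

In the new bases one has $M_0={\rm diag}(0_r,D)$ for a square matrix $D$ over $\ZZ_p$. Let $B=(B_{kj})$ be the upper left $r\times r$ block of $M$, which has entries in $J$. We record three facts.
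\begin{itemize}
\item[(a)] The image of $B_{kj}$ in $I/I^2$ is $\langle x_k,x_j\rangle_F$. Indeed, $\beta_f(x_j)$ is the class of $Mx_j$, so this is Theorem \ref{bmc}.
\item[(b)] For $k\ge2$, the image of $B_{kj}$ in $I_\infty/I_\infty^2$ is $\beta(x_j)(x_k)$. Indeed, $\beta(x_j)$ is the class of $\psi x_j$, and the $k$-th coordinate on $P_0'$ factors through $Q_0$, where it induces $y\mapsto y(x_k)$.
\item[(c)] The first $r$ coordinates of $\be$ are $\log_\omega(x_1)/\log_\omega(c_0),0,\dots,0$. This follows from (\ref{duality}), because $(c_0,\be)_\QQ=1$.
\end{itemize}

All entries in the first $r$ rows or the first $r$ columns of $M$ lie in $J$. Hence
\begin{align*}
\det(M)&\equiv\det(D)\det(B)\pmod{J^{r+1}},\\
\adj(M)&\equiv\det(D)\,{\rm diag}(\adj(B),0)\pmod{J^r}.
\end{align*}
For the first congruence, a permutation that does not preserve $\{1,\dots,r\}$ contributes at least $r+1$ factors from $J$. For the second, a minor that omits a row or a column of index greater than $r$ still has $r$ rows or $r$ columns in $J$. The other minors are given by the first congruence, with $r-1$ in place of $r$.

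Set $u:=(-1)^{\nu(m)}\lambda_0\det(D)\in\ZZ_p$. Projecting the first formula of (\ref{two formulas}) to $\ZZ_p[G]$ and using (a), we find that $\theta\in I^r$ and
\[
\theta=(-1)^{\nu(m)}u\,R_F\quad\text{in }I^r/I^{r+1}.
\]
The second formula of (\ref{two formulas}), combined with (c) and the value of $\log_\omega(c_0)$, gives
\[
z\equiv u\,\frac{\#E(\FF_p)}{p}\,\log_\omega(x_1)\sum_{i=1}^r(-1)^{i+1}\det(B_{kj})_{k\ne1,\,j\ne i}\;x_i\pmod{J^rP}.
\]
In particular $z\in J^{r-1}P$. By (b) and (\ref{boc}), the image $\kappa'$ of $z$ in $P_0\otimes I_\infty^{r-1}/I_\infty^r$ is $u\,(\#E(\FF_p)/p)\,R^{\rm Boc}$.

It remains to check that $\kappa'=\kappa$. Set ${\rm N}_n:=\sum_{\sigma\in\Gamma_n}\sigma$. For $\alpha\in I_n^{r-1}$ one has
\[
\sum_\sigma\sigma\alpha\otimes\sigma^{-1}=\sum_\sigma\sigma\otimes\alpha\sigma^{-1}={\rm N}_n\otimes\alpha\quad\text{in }\ZZ_p[\Gamma_n]\otimes_{\ZZ_p}\ZZ_p[\Gamma_n]/I_n^r.
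\]
Restriction from $\QQ$ to $\QQ_n$ is induced by the map $P_0\to P_0\otimes\ZZ_p[\Gamma_n]$, $x\mapsto x\otimes{\rm N}_n$, which is a split injection of $\ZZ_p$-modules. Applying the displayed identity to the coordinates of $z_{\QQ_n}$ shows that this map sends $\kappa'$ to the image of (\ref{kappa}). So $\kappa$ and $\kappa'$ agree in $P_0\otimes I_n^{r-1}/I_n^r$ for every $n$, and hence are equal. This proves Theorem \ref{main}, and with it Theorem \ref{intro thm}. \qed

\end{document}
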